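\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\bf C}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\liej}{{\mathfrak j}}
\newcommand{\liel}{{\mathfrak l}}
\newcommand{\lies}{{\mathfrak s}}
\newcommand{\liet}{{\mathfrak t}}
\newcommand{\lieu}{{\mathfrak u}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Fences for Branching Multiplicities of Reductive Groups}
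\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that branching multiplicities in a coherent family of representations are piecewise quasi-polynomial whenever they are finite. The walls form an explicit hyperplane arrangement that depends only on the complexified pair of reductive groups. The result applies to symmetry breaking operators between smooth representations and to each higher $\Ext$ group separately, and it does not assume discrete decomposability. It extends the stability phenomenon found by Kobayashi and Speh for general linear groups, and by Kobayashi for orthogonal groups, to general reductive pairs.
\end{abstract}

\section*{Introduction}

Since the work of Jantzen and Zuckerman \cite{Zu}, a representation $\pi$ of a reductive group $G$ has been studied together with its translates $\pi_\lambda$, where the infinitesimal character $\lambda$ runs through a translate of a lattice. Restriction to a compact subgroup behaves well in such a family. The formulae of Kostant and Blattner express the multiplicities through vector partition functions, so they are piecewise quasi-polynomial in $\lambda$ (see also \cite{He,MS}).

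These results depend on the exactness of $\Hom_H(-,F)$ for compact $H$. For a non-compact subgroup the number $\dim\Hom_H(\pi_\lambda,F)$ is not additive in $\pi_\lambda$, and it can jump inside a Weyl chamber. Kobayashi and Speh \cite{KS} discovered that for the real forms of $(\GL_{n+1},\GL_n)$ branching multiplicities change only when the parameters cross certain hyperplanes, which they called {\em fences}. Kobayashi has since proved a stability theorem for the orthogonal Gelfand pairs \cite{Ko1}, and has explained the case of $\mathfrak{sl}_2$ in \cite{Ko2}. These are multiplicity one situations. As far as we know, it has remained open whether fences exist for general reductive pairs, what replaces constancy when multiplicities are unbounded, and how the higher $\Ext$ groups behave.

In this paper we answer these questions. Let $H\subseteq G$ be connected complex reductive groups such that $\h$ contains no non-zero ideal of $\g$. Let $V$ be any $\g$-module with regular infinitesimal character, with a compatible action of a compact subgroup $M$ of $H$. Write $V_\lambda$ for its translates and $F_\gamma$ for the irreducible $H$-module of infinitesimal character $\gamma$. Fix a degree $i$. We show (Theorem \ref{thm:main}) that if the numbers
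$$
m(\lambda,\gamma)=\dim\Ext^i_{\h,M}(F_\gamma,V_\lambda)
$$
are finite, then {\em they are given by one quasi-polynomial on each closed chamber of the arrangement}
\begin{equation}\label{eq:fences}
\re\langle\gamma-w\lambda,\xi\rangle=0 .
\end{equation}
Here $w$ runs through the Weyl group of $G$, and $\xi$ through the normals of the hyperplanes spanned by weights of $\g/\h$. Neither the arrangement nor the period depends on $V$, $M$ or $i$. Finiteness has to be checked only for an explicit finite set of $\gamma$, and the whole function is determined by finitely many of its values.

The starting point is Januszewski's theory of algebraic characters \cite{Ja}. There the character of a module is the Euler characteristic of its $\lieu$-cohomology divided by a Weyl denominator. On restriction to a subgroup a relative Weyl denominator appears. Division by it loses information, which is recovered from a sample of small multiplicities. In \cite{Ja} this is applied to discretely decomposable restrictions, where multiplicities can be read off from a Grothendieck group.

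Our modules are not discretely decomposable, and $m$ is not an Euler characteristic. We therefore apply the idea to the other argument of $\Ext$. We have $\Ext^i_{\h,M}(F,V)=\Ext^i_{\g,M}(P(F),V)$, where $P(F)=U(\g)\otimes_{U(\h)}F$. The modules $P(F)$ are projective among $(\g,H)$-modules, and a bounded exact complex of projectives splits. So the Euler characteristic identity for $\lieu$-cohomology becomes an isomorphism between two direct sums of localizations of the $P(F)$ (Theorem \ref{thm:split}). Every additive functor respects such an isomorphism, whether or not it is exact.

The simplest case is $\g=\mathfrak{sl}_2$ with standard basis $e,h,f$ and $\h=\CC h$. Suppose that the Casimir element $(h+1)^2+4fe$ acts on $V$ by $\lambda^2$. Then $e$ and $f$ give maps in both directions between the kernels of $h-(\gamma-1)$ and $h-(\gamma+1)$, and both composites equal $(\lambda^2-\gamma^2)/4$. The same is true for the cokernels. Hence in each degree
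$$
m(\lambda,\gamma+1)-m(\lambda,\gamma-1)=0\qquad\text{unless }\gamma=\pm\lambda,
$$
however badly $h$ acts on $V$. The left hand side is $m$ multiplied by the Weyl denominator, and the lines $\gamma=\pm\lambda$ are the fences.

In general we show that a suitable extension of $m$ has two properties:
\begin{itemize}
\item[(W)] {\em Weyl denominators:} the product of $m$ with a relative Weyl denominator is supported on the subspaces allowed by the Casselman--Osborne theorem.
\item[(C)] {\em Coherence:} tensoring with a finite-dimensional $G$-module has the same effect on the variable $\lambda$ as tensoring with its dual has on $\gamma$.
\end{itemize}
We then describe the form of every function with these properties.

As an application we obtain fences for symmetry breaking operators, for the pairs of real reductive groups with finite multiplicities considered in \cite{KO} (Corollary \ref{cor:sbo}). When the multiplicities are bounded they are periodic between the fences, and a simple inequality removes many of the hyperplanes \eqref{eq:fences} (Theorem \ref{thm:bounded}). For general linear groups this leaves exactly the interlacing conditions of \cite{KS}. We do not claim that our arrangement or our period is minimal for every pair. In particular we do not try to recover the precise form of the results of \cite{Ko1}.

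Several ingredients are borrowed. The passage from $\lieu$-cohomology to small types goes back to Vogan \cite{Vo}. The nearest point argument in Theorem \ref{thm:sample} is modelled on \cite{SV,SVdB}, and a related finite generation theorem for equivariant $D$-modules is proved in \cite{BGR}. For fixed $\lambda$, the analysis of (W) is that of Dahmen--Micchelli \cite{DM} and De Concini--Procesi--Vergne \cite{DPV}.

The paper is arranged as follows. After fixing notation we prove the splitting theorem in section \ref{sec:weyl}. Section \ref{sec:translation} treats translation functors, section \ref{sec:fences} contains the main theorem, and section \ref{sec:applications} applies it to real groups. The solution of the equations (W) and (C) uses no representation theory, and is postponed to section \ref{sec:localization}.

\section*{Notation and terminology}

Our general reference for pairs, their modules and their cohomology is \cite{KV}.

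\subsection*{Reductive pairs}

Throughout, $G$ is a connected complex reductive group and $H\subseteq G$ is a connected reductive subgroup. We assume that $\h$ contains no non-zero ideal of $\g$. Choose maximal tori $T\subseteq H$ and $J\subseteq G$ with $T\subseteq J$. Their Lie algebras are $\liet\subseteq\liej$, their character lattices are $Y$ and $X$, and the Weyl groups are $W_H$ and $W$. Restriction $\liej^*\to\liet^*$ is written $\lambda\mapsto\ov\lambda$; it maps $X$ onto $Y$. Real parts are taken with respect to $X_\RR=X\otimes\RR$ and $Y_\RR=Y\otimes\RR$, and $\liet_\RR$ is the dual of $Y_\RR$.

Write $\g=\h\oplus\lies$ with $\lies$ stable under $H$. The non-zero weights of $T$ in $\lies$ come in pairs $\pm a$. Let $\cA$ be a list containing one weight from each pair, with multiplicities. The kernel of the action of $\h$ on $\lies$ is an ideal of $\g$, hence zero. So $\cA$ spans $Y_\RR$.

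A {\em flat} is a subspace $r\subseteq Y_\RR$ spanned by a sublist of $\cA$, and $r_\CC$ is its complexification. Let $\Xi$ be the finite set of primitive cocharacters of $T$ that vanish on some flat of codimension one. A {\em tope} is a connected component of the complement of these flats. We put
$$
\cZ=\sum_{a\in\cA}\Big[-\frac a2,\frac a2\Big],\qquad
\rho_\lies(\xi)=\frac12\sum_{a\in\cA}|\langle a,\xi\rangle|,\qquad
\rho_\h(\xi)=\frac12\sum_{\alpha\in\Delta^+(\h,\liet)}|\langle\alpha,\xi\rangle| .
$$
The zonotope $\cZ$ is defined by the inequalities $\langle\,\cdot\,,\xi\rangle\le\rho_\lies(\xi)$ for $\xi\in\Xi$. Its interior $\cZ^\circ$ contains $0$.

Let $N$ be the least positive integer such that $NY\subseteq\ZZ B$ for every basis $B$ of $Y_\RR$ taken from $\cA$. A function on a coset of a lattice $\Gamma$ is a {\em quasi-polynomial} if it is polynomial on each coset of $N\Gamma$. The period is always this $N$.

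For a function $f$ on a coset of $Y$ in $\liet^*$ and a flat $r$, put
$$
(\nabla_af)(\gamma)=f(\gamma+\tfrac a2)-f(\gamma-\tfrac a2),\qquad
\nabla_r=\prod_{a\in\cA,\ a\notin r}\nabla_a .
$$
Thus $\nabla_r$ is multiplication by a relative Weyl denominator. The function $\nabla_rf$ is defined on a shifted coset.

The elements $\gamma\in\rho_H+Y$ that are regular for $H$ are the infinitesimal characters of the irreducible algebraic $H$-modules $F_\gamma$. A function $\varphi$ on irreducible $H$-modules is extended additively to finite-dimensional ones. We also regard it as a $W_H$-antisymmetric function on $\rho_H+Y$, with $\varphi(\gamma)=\varphi(F_\gamma)$ for dominant regular $\gamma$. Changing the positive system changes this function by an overall sign. For dominant regular $\gamma$, Brauer's formula reads
\begin{equation}\label{eq:brauer}
\varphi(E\otimes F_\gamma)=\sum_\eta\varphi(\gamma+\eta),
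\end{equation}
where $\eta$ runs through the weights of $E$ with multiplicities.

\subsection*{$(\g,M)$-modules}

Let $M$ be a compact Lie group with a homomorphism $M\to H$ of finite kernel. We impose no finiteness condition on $(\g,M)$-modules beyond local $M$-finiteness. A module has {\em generalized infinitesimal character} $\lambda\in\liej^*$ if it is killed by a power of the kernel of $\chi_\lambda:Z(\g)\to\CC$.

A {\em $(\g,H)$-module} is a $\g$-module with a compatible algebraic action of $H$. It is in particular a $(\g,M)$-module. For a finite-dimensional $H$-module $F$ put $P(F)=U(\g)\otimes_{U(\h)}F$. This module represents the exact functor $\Hom_H(F,-)$ on $(\g,H)$-modules. By Shapiro's lemma, for every $(\g,M)$-module $V$,
\begin{equation}\label{eq:shapiro}
\Ext^i_{\g,M}(P(F),V)=\Ext^i_{\h,M}(F,V).
\end{equation}

\begin{lemma}\label{lem:invert}
Let $P,V$ be $(\g,M)$-modules, and suppose that $z\in Z(\g)$ acts bijectively on $V$. Then $\Ext^i_{\g,M}(P[z^{-1}],V)\cong\Ext^i_{\g,M}(P,V)$.
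\end{lemma}

\begin{proof}
The module $P[z^{-1}]$ is the cokernel of the injective endomorphism $(p_n)\mapsto(p_n-zp_{n-1})$ of $\bigoplus_{n\ge0}P$, where $p_{-1}=0$. On $\prod_n\Ext^i_{\g,M}(P,V)$ this endomorphism induces $(x_n)\mapsto(x_n-zx_{n+1})$. The actions of $z$ on $\Ext$ through $P$ and through $V$ agree, so $z$ is bijective there. Hence the induced map is onto, with kernel $\Ext^i_{\g,M}(P,V)$. Now use the long exact sequence.
\end{proof}

\subsection*{Lie algebra cohomology}

For $\xi\in\liet_\RR$ let $\liel$ be the centralizer of $\xi$ in $\g$, and let $\lieu$ be the sum of the eigenspaces of ${\rm ad}\,\xi$ with positive eigenvalue. Put $\lieu_\h=\lieu\cap\h$ and $\lieu_\lies=\lieu\cap\lies$, and let $L_H$ be the centralizer of $\xi$ in $H$. We write $\rho(\lieu)$, $\rho(\lieu_\h)$ and $\rho_\xi$ for the half sums of the weights of $\lieu$, $\lieu_\h$ and $\lieu_\lies$. We use three standard facts.

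{\em Kostant's theorem} \cite[Theorem 4.139]{KV}. Let $\xi$ be dominant for $H$, and let $\kappa$ be dominant regular. Then $H^q(\lieu_\h,F_\kappa)$ is the direct sum of the irreducible $L_H$-modules with infinitesimal characters $w\kappa-\rho(\lieu_\h)$, where $w\in W_H$ has length $q$ and $w\kappa$ is dominant for $L_H$.

{\em The Casselman--Osborne theorem} \cite[Theorem 4.149]{KV}. Let $Q$ be any $\g$-module. An element $z\in Z(\g)$ acts on $H^\bullet(\lieu,Q)$ as the element $z_\liel\in Z(\liel)$ characterized by $\chi^\liel_\nu(z_\liel)=\chi_{\nu+\rho(\lieu)}(z)$ for all $\nu\in\liej^*$.

{\em The perturbation lemma} \cite{Cr}. Let $(\iota,p,k)$ be a deformation retraction of a complex $(K,d_0)$ onto its cohomology, with inclusion $\iota$, projection $p$ and $\iota p-1=d_0k+kd_0$. Let $d_0+d_1$ be another differential, and suppose that $kd_1$ is nilpotent. Then $p\,d_1\sum_{n\ge0}(kd_1)^n\iota$ is a differential on $H^\bullet(K,d_0)$, and its cohomology is isomorphic to $H^\bullet(K,d_0+d_1)$. All the maps involved are built from $\iota,p,k,d_1$.

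\section{Weyl denominators and projective modules}\label{sec:weyl}

Fix $\xi\in\liet_\RR$. Let $\Delta_\xi$ be the list of weights of $\lieu_\lies$, and write $\langle B\rangle$ for the sum of a sublist $B$. Let $r(\xi)$ be the flat spanned by the elements of $\cA$ orthogonal to $\xi$. Then
\begin{equation}\label{eq:nabla}
(\nabla_{r(\xi)}f)(\gamma)=\pm\sum_{B\subseteq\Delta_\xi}(-1)^{|B|}f(\gamma-\rho_\xi+\langle B\rangle).
\end{equation}

\begin{proposition}\label{prop:small}
For every $(\g,H)$-module $Q$ the graded space
$$
{\textstyle\bigwedge^\bullet}\lieu_\lies^*\otimes H^\bullet(\lieu_\h,Q)
$$
carries an $L_H$-equivariant differential of total degree one, natural in $Q$, whose cohomology is isomorphic to $H^\bullet(\lieu,Q)$ as an $L_H$-module.
\end{proposition}

\begin{proof}
Write the standard complex as $\bigwedge\lieu_\lies^*\otimes(\bigwedge\lieu_\h^*\otimes Q)$. Its differential is $d_0+d_1$, where $d_0$ is, up to the usual sign, the differential of the second factor. Order the homogeneous pieces of $\bigwedge\lieu_\lies^*$ first by exterior degree and then by the eigenvalue of $\xi$. The terms of $d_1$ that come from the action of $\lieu_\lies$ on $Q$, or from the bracket $\bigwedge^2\lieu_\lies\to\lieu$, raise the exterior degree. The remaining term comes from the bracket $\lieu_\h\otimes\lieu_\lies\to\lieu_\lies$. It preserves the exterior degree and raises the eigenvalue. So $d_1$ is strictly increasing for this finite order.

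For each irreducible $H$-module $F$, choose an $L_H$-equivariant deformation retraction of $\bigwedge\lieu_\h^*\otimes F$ onto its cohomology. Since $Q=\bigoplus_FF\otimes\Hom_H(F,Q)$, we obtain a deformation retraction for $d_0$ that is natural in $Q$. Its homotopy $k$ preserves the pieces of the first factor. Hence $kd_1$ is nilpotent, and the perturbation lemma applies.
\end{proof}

Let $\gamma\in\rho_H+\rho_\xi+Y$ be regular for $L_H$. Choose a positive system for $H$ such that $\xi$ is dominant and $\gamma$ is dominant for $L_H$. The weights $\rho_\xi$ and $\rho(\lieu_\h)$ are fixed by the Weyl group of $L_H$. So there is an irreducible $L_H$-module $E$ with infinitesimal character $\gamma-\rho_\xi-\rho(\lieu_\h)$. For an irreducible $H$-module $F$ put
$$
c_j(F)=\sum_{p+q=j}\dim\Hom_{L_H}\big({\textstyle\bigwedge^p}\lieu_\lies\otimes E,\ H^q(\lieu_\h,F)\big).
$$
Every constituent of $\bigwedge^p\lieu_\lies\otimes E$ has infinitesimal character $\gamma-\rho_\xi+\langle B\rangle-\rho(\lieu_\h)$ for some $B$ with $|B|=p$. By Kostant's theorem, the terms of degree $p$ therefore contribute only to modules
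\begin{equation}\label{eq:terms}
F=F_{\gamma-\rho_\xi+\langle B\rangle},\qquad |B|=p .
\end{equation}
In particular only finitely many $c_j(F)$ are non-zero. If $\gamma+\rho_\xi$ is regular for $H$, the top degree $p=\dim\lieu_\lies$ contributes $F_{\gamma+\rho_\xi}$ exactly once.

Let $\varphi$ be a function on irreducible $H$-modules, and let $E'$ be an irreducible $L_H$-module with $L_H$-dominant infinitesimal character $\kappa-\rho(\lieu_\h)$. Kostant's theorem gives
$$
\sum_{F,q}(-1)^q\,[H^q(\lieu_\h,F):E']\,\varphi(F)=\varphi(\kappa).
$$
Combining this with \eqref{eq:nabla} and Brauer's formula for $L_H$, we obtain
\begin{equation}\label{eq:euler}
\sum_{j,F}(-1)^jc_j(F)\,\varphi(F)=\pm(\nabla_{r(\xi)}\varphi)(\gamma).
\end{equation}
Finally define $z\in Z(\g)$ by
\begin{equation}\label{eq:z}
\chi_\lambda(z)=\prod_{w\in W}\langle\ov{w\lambda}-\gamma,\xi\rangle\qquad(\lambda\in\liej^*).
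\end{equation}

\begin{theorem}\label{thm:split}
There is an isomorphism of $(\g,H)$-modules
$$
\bigoplus_{j\ {\rm even}}\ \bigoplus_FP(F)[z^{-1}]^{\oplus c_j(F)}
\;\cong\;
\bigoplus_{j\ {\rm odd}}\ \bigoplus_FP(F)[z^{-1}]^{\oplus c_j(F)} .
$$
\end{theorem}

\begin{proof}
Let $\mathcal C_z$ be the category of $(\g,H)$-modules on which $z$ is bijective. Apply the exact functor $\Hom_{L_H}(E,-)$ to the complex of Proposition \ref{prop:small}. We get a bounded complex, natural in $Q\in\mathcal C_z$, whose $j$-th term is
$$
\bigoplus_F\Hom_H(F,Q)^{\oplus c_j(F)}=\Hom_{\g,H}(P_j,Q),\qquad
P_j=\bigoplus_FP(F)[z^{-1}]^{\oplus c_j(F)} .
$$
By Yoneda's lemma it is $\Hom_{\g,H}(P_\bullet,Q)$ for a bounded complex $P_\bullet$ in $\mathcal C_z$. Its cohomology is $\Hom_{L_H}(E,H^\bullet(\lieu,Q))$.

The element $\xi$ acts on $E$ by the scalar $c=\langle\gamma,\xi\rangle-\langle\rho(\lieu),\xi\rangle$. The factor of \eqref{eq:z} with $w=1$ shows that $z_\liel$ is divisible in $Z(\liel)$ by $\xi-c$. By the Casselman--Osborne theorem, $z$ kills the $c$-eigenspace of $\xi$ in $H^\bullet(\lieu,Q)$. Since $z$ is bijective, this eigenspace is zero.

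Thus $\Hom_{\g,H}(P_\bullet,Q)$ is acyclic for every $Q\in\mathcal C_z$. Taking for $Q$ the terms $P_j$, and using boundedness, we see that the endomorphism complex of $P_\bullet$ is acyclic. So the identity of $P_\bullet$ is null-homotopic. In a contractible bounded complex the sum of the even terms is isomorphic to the sum of the odd terms.
\end{proof}

\begin{corollary}\label{cor:W}
Let $V$ be a $(\g,M)$-module with generalized infinitesimal character $\lambda$. Suppose that $\varphi(F)=\dim\Ext^i_{\h,M}(F,V)$ is finite for all irreducible $F$. Then for every flat $r$ we have
$$
(\nabla_r\varphi)(\gamma)=0\qquad\text{unless }\gamma-\ov{w\lambda}\in r_\CC\text{ for some }w\in W.
$$
\end{corollary}

\begin{proof}
Suppose that $\gamma-\ov{w\lambda}\notin r_\CC$ for all $w$. A generic $\xi\in\liet_\RR$ orthogonal to $r$ satisfies $r(\xi)=r$ and $\langle\gamma-\ov{w\lambda},\xi\rangle\ne0$ for all $w$. The function $\nabla_r\varphi$ is antisymmetric under the Weyl group of $L_H$, so we may assume that $\gamma$ is regular for $L_H$.

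Now $\chi_\lambda(z)\neq0$, so $z$ is bijective on $V$. Apply $\Ext^i_{\g,M}(-,V)$ to Theorem \ref{thm:split}, and use Lemma \ref{lem:invert} and \eqref{eq:shapiro}. This shows that the left hand side of \eqref{eq:euler} vanishes.
\end{proof}

The same argument shows that a finite sample controls all multiplicities. Put
$$
\Pi(\lambda)={\rm conv}\{\re\ov{w\lambda}:w\in W\}+\cZ .
$$
This polytope is $W_H$-stable, because every element of $W_H$ is induced by an element of $W$.

\begin{theorem}\label{thm:sample}
Let $V$ be a $(\g,M)$-module with generalized infinitesimal character $\lambda$, and let $i\geq0$. If $\Ext^i_{\h,M}(F_\gamma,V)$ is finite-dimensional (resp.\ zero) for all $\gamma\in\Pi(\lambda)$, then it is so for all $\gamma$. In the finite-dimensional case each dimension is an integral linear combination of those with $\gamma\in\Pi(\lambda)$, with coefficients independent of $V$, $M$ and $i$.
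\end{theorem}

\begin{proof}
Identify $\liet_\RR$ with $Y_\RR$ by a $W_H$-invariant inner product. We use induction on the distance from $\gamma$ to $\Pi=\Pi(\lambda)$. Only finitely many $\gamma$ lie within a given distance.

Let $\gamma\notin\Pi$ be regular, let $x$ be the nearest point of $\Pi$, and put $\xi=\gamma-x$. Then $x$ maximizes $\langle\,\cdot\,,\xi\rangle$ on $\Pi$. Hence $x=y+\rho_\xi+y'$, where $y$ maximizes $\langle\,\cdot\,,\xi\rangle$ on the convex hull of the $\re\ov{w\lambda}$, and $y'\in\sum_{a\perp\xi}[-\frac a2,\frac a2]$. For every $w\in W$ it follows that
$$
\re\langle\gamma-\rho_\xi-\ov{w\lambda},\xi\rangle\ge|\xi|^2>0 .
$$
So in Theorem \ref{thm:split}, applied to $\gamma-\rho_\xi$, the element $z$ is bijective on $V$.

By \eqref{eq:terms}, the summands in that theorem are $F_\gamma$, once, and modules $F_{\gamma-\langle B\rangle}$ with $\emptyset\ne B\subseteq\Delta_\xi$. For such $B$ the point $x-\langle B\rangle$ lies in $\Pi$, at distance $|\xi|$ from $\gamma-\langle B\rangle$. It does not maximize $\langle\,\cdot\,,\xi\rangle$ on $\Pi$, so it is not the nearest point. Hence $\gamma-\langle B\rangle$ and its $W_H$-conjugates are strictly closer to $\Pi$ than $\gamma$ is. Applying $\Ext^i_{\g,M}(-,V)$ to the isomorphism completes the induction.
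\end{proof}

\section{Translation functors}\label{sec:translation}

Fix a regular $\Lambda\in\liej^*$. Choose a positive system for $G$ such that $\langle\Lambda,\alpha^\vee\rangle\notin\ZZ_{<0}$ for all positive roots $\alpha$. Put
$$
\cS=\Lambda+X,\qquad
\cS^+=\{\lambda\in\cS:\langle\lambda,\alpha^\vee\rangle\notin\ZZ_{<0}\text{ for all }\alpha>0\}.
$$
Let $V$ be a $(\g,M)$-module with infinitesimal character $\Lambda$. For $\lambda\in\cS^+$, which may be singular, the {\em translate} $V_\lambda$ is the $\chi_\lambda$-primary component of $E\otimes V$, where $E$ is the irreducible $G$-module of extremal weight $\lambda-\Lambda$.

We need to continue the multiplicities of the $V_\lambda$ to all of $\cS$. Coherent continuation in the Grothendieck group of $(\g,M)$-modules does not suffice, since multiplicities are not additive there. We use projective functors instead.

Let $U_\Lambda=U(\g)/U(\g)\ker\chi_\Lambda$. Let $\mathcal P$ be the additive category of direct summands of the bimodules $E\otimes U_\Lambda$, where $E$ is a finite-dimensional $G$-module. Write $\Delta(\lambda)$ for the Verma module of highest weight $\lambda-\rho$. By Bernstein and Gelfand \cite[Theorems 3.3 and 5.9]{BG}, the functor
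$$
B\longmapsto B\otimes_{U(\g)}\Delta(\Lambda)
$$
is an equivalence from $\mathcal P$ onto the category of projective objects of category $\mathcal O$ with weights in $\cS-\rho$. In each block, the classes of the indecomposable projectives are related to those of the Verma modules by a unitriangular matrix. So the split Grothendieck group of $\mathcal P$ has a basis $\Theta_\lambda$, $\lambda\in\cS$, with $\Theta_\lambda$ corresponding to $[\Delta(\lambda)]$. This basis has the following properties.
\begin{itemize}
\item[(i)] $\Theta_\lambda$ is a combination of bimodules with generalized left infinitesimal character $\lambda$.
\item[(ii)] $E\otimes\Theta_\lambda=\sum_\mu\Theta_{\lambda+\mu}$, where $\mu$ runs through the weights of $E$.
\item[(iii)] For $\lambda\in\cS^+$, $\Theta_\lambda$ is the class of the bimodule that defines $V\mapsto V_\lambda$.
\end{itemize}
Indeed, (i) is the block decomposition, (ii) is the Verma filtration of $E\otimes\Delta(\lambda)$, and (iii) holds because translation takes $\Delta(\Lambda)$ to $\Delta(\lambda)$ \cite[Theorem 7.6]{Hu}.

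The adjoint action on $B\in\mathcal P$ integrates to $G$. Since $G$ is connected, bimodule maps are $G$-equivariant. Hence $B\mapsto B\otimes_{U(\g)}V$ is an additive functor from $\mathcal P$ to $(\g,M)$-modules.

\begin{proposition}\label{prop:coherent}
Suppose that $\Ext^i_{\h,M}(F,V)$ is finite-dimensional for all irreducible $F$. Then there is a function $m:\cS\times(\rho_H+Y)\to\ZZ$ with
$$
m(\lambda,\gamma)=\dim\Ext^i_{\h,M}(F_\gamma,V_\lambda)
$$
for $\lambda\in\cS^+$ and dominant regular $\gamma$, which has the following properties.
\begin{itemize}
\item[\rm(W)] For every flat $r$, with $\nabla_r$ acting on $\gamma$, the function $\nabla_rm$ vanishes at $(\lambda,\gamma)$ unless $\gamma-\ov{w\lambda}\in r_\CC$ for some $w\in W$.
\item[\rm(C)] For every finite-dimensional $G$-module $E$,
$$
\sum_\mu m(\lambda+\mu,\gamma)=\sum_\mu m(\lambda,\gamma-\ov\mu),
$$
where $\mu$ runs through the weights of $E$.
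\end{itemize}
\end{proposition}

\begin{proof}
For $B\in\mathcal P$ put $\varphi_B(F)=\dim\Ext^i_{\h,M}(F,B\otimes_{U(\g)}V)$. Tensoring with $E$ is adjoint to tensoring with $E^*$, so
\begin{equation}\label{eq:adjoint}
\varphi_{E\otimes B}(F)=\varphi_B(E^*\otimes F).
\end{equation}
Taking $B=U_\Lambda$ and passing to summands shows that every $\varphi_B(F)$ is finite. It is additive for direct sums in $B$, so it is defined on the split Grothendieck group. Let $m(\lambda,\cdot)$ be the antisymmetric function attached to $\varphi_{\Theta_\lambda}$.

The first assertion follows from (iii). Property (W) follows from (i) and Corollary \ref{cor:W}. For dominant regular $\gamma$, property (C) follows from (ii), \eqref{eq:adjoint} and \eqref{eq:brauer}. Both sides of (C) are antisymmetric in $\gamma$, so it holds in general.
\end{proof}

\section{Fences}\label{sec:fences}

The {\em fences} of the pair $(G,H)$ are the hyperplanes
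$$
\{(x,y)\in X_\RR\times Y_\RR:\langle y-\ov{wx},\xi\rangle=0\},\qquad w\in W,\ \xi\in\Xi .
$$
A {\em closed chamber} is the closure of a connected component of their complement. We say that $(\lambda,\gamma)$ belongs to a closed chamber if its real part does. The proof of the next theorem uses Lemma \ref{lem:tope} and Theorem \ref{thm:structure} from the last section.

\begin{theorem}\label{thm:main}
Let $V$ be a $(\g,M)$-module with regular infinitesimal character $\Lambda$, and let $i\ge0$. Suppose that $\Ext^i_{\h,M}(F_\gamma,V)$ is finite-dimensional for the finitely many $F_\gamma$ with $\gamma\in\Pi(\Lambda)$. Then the numbers
$$
m(\lambda,\gamma)=\dim\Ext^i_{\h,M}(F_\gamma,V_\lambda),\qquad\lambda\in\cS^+,\ \gamma\text{ dominant regular},
$$
are finite and have the following properties.
\begin{itemize}
\item[\rm(a)] On each closed chamber, $m$ agrees with a quasi-polynomial of period $N$.
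\item[\rm(b)] More precisely, for any family of topes $(\tau_w)_{w\in W}$, one such quasi-polynomial agrees with $m$ at all $(\lambda,\gamma)$ satisfying
$$
\re(\gamma-\ov{w\lambda})\in\tau_w+\cZ^\circ\qquad\text{for all }w\in W.
$$
\item[\rm(c)] There is a finite set of pairs such that every $m(\lambda,\gamma)$ is an integral linear combination of the values of $m$ on this set. The set and the coefficients are independent of $V$, $M$ and $i$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:sample}, Proposition \ref{prop:coherent} applies. By Theorem \ref{thm:structure}, $m$ is then a finite sum of functions $b(\lambda)\phi(\gamma-\ov{w\lambda})$, where $b$ is a quasi-polynomial and $\phi$ satisfies the hypothesis of Lemma \ref{lem:tope}. That lemma gives (b).

An open chamber is mapped by $(x,y)\mapsto y-\ov{wx}$ into a single tope $\tau_w$, and the closure of $\tau_w$ lies in $\tau_w+\cZ^\circ$. So (b) implies (a).

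The ring $\ZZ[X]$ is finite over $\ZZ[X]^W$, and the latter is spanned by characters of $G$-modules. Choose a finite set $\Omega_0\subseteq X$ of module generators, and choose $\lambda_0$ with $\lambda_0+\Omega_0\subseteq\cS^+$. By (C), every value of $m$ is an integral combination of values with $\lambda\in\lambda_0+\Omega_0$. Theorem \ref{thm:sample}, applied to these finitely many $V_\lambda$, gives (c).
\end{proof}

For the trivial representation of $H$, the thickening in (b) often allows us to move the fences to the origin. Put $m(\lambda)=\dim\Ext^i_{\h,M}(\CC,V_\lambda)=m(\lambda,\rho_H)$, and consider the condition
\begin{equation}\label{eq:tempered}
\delta(\xi):=\rho_\lies(\xi)-\rho_\h(\xi)>0\qquad\text{for all }\xi\in\Xi .
\end{equation}
This is a strict form of the inequality of Benoist and Kobayashi \cite{BK}.

\begin{corollary}\label{cor:central}
In the setting of Theorem \ref{thm:main}, assume \eqref{eq:tempered}. Then $m(\lambda)$ agrees with a quasi-polynomial on each closed chamber of the arrangement
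\begin{equation}\label{eq:central}
\langle\ov{wx},\xi\rangle=0,\qquad w\in W,\ \xi\in\Xi,
\end{equation}
in $X_\RR$.
\end{corollary}

\begin{proof}
We have $|\langle\rho_H,\xi\rangle|\le\rho_\h(\xi)$, so $\rho_H\in\cZ^\circ$. For an open chamber $D'$ let $\tau_w$ be the tope containing $-\ov{wD'}$. Since $\cZ^\circ$ is open, adding it to $\tau_w$ or to the closure of $\tau_w$ gives the same set. Now apply (b).
\end{proof}

Call $\xi\in\Xi$ {\em critical} if $\delta(\xi)\le N/2$. Let $X_\RR^+$ be the open cone on which $\langle x,\alpha^\vee\rangle>0$ for all positive roots $\alpha$ that are integral on $\Lambda$.

\begin{theorem}\label{thm:bounded}
In the setting of Corollary \ref{cor:central}, suppose that $m(\lambda)$ is bounded on $\cS^+$. Remove from $X_\RR^+$ the hyperplanes \eqref{eq:central} with $\xi$ critical, and let $D$ be a connected component of what remains. Then for $\lambda\in\cS$ with $\re\lambda$ in the closure of $D$, the number $m(\lambda)$ depends only on $\lambda$ modulo $NX$.
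\end{theorem}

\begin{proof}
The other hyperplanes \eqref{eq:central} cut $D$ into open cones $D'$. Let $q_{D'}$ be the quasi-polynomial attached to $D'$ in the proof of Corollary \ref{cor:central}. A polynomial that is bounded on the points of a lattice coset in an open cone is constant. So $q_{D'}$ is constant on each coset of $NX$. It remains to prove that $q_{D'}=q_{D''}$ when $D'$ and $D''$ share a facet.

The facet lies in a hyperplane $\ell=0$, where $\ell$ is a linear form with $\ell(X)=\ZZ$. Each form $\langle\ov{w\,\cdot},\xi\rangle$ also maps $X$ onto $\ZZ$. So if it defines this hyperplane, then it equals $\pm\ell$, and $\xi$ is not critical.

Each coset of $NX$ in $\cS$ contains a point $\lambda$ with $|\re\ell(\lambda)|\le N/2$. Add to it a large element of $NX$ from the relative interior of the facet. Then $\re\lambda$ is far from all the other hyperplanes \eqref{eq:central} and from the walls of $X_\RR^+$, on the same side as the facet. For each $(w,\xi)$ defining $\ell=0$ we have
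$$
|\re\langle\rho_H-\ov{w\lambda},\xi\rangle|\le\rho_\h(\xi)+N/2<\rho_\lies(\xi).
$$
For given $w$ there is at most one such $\xi$ up to sign. Subtracting a suitable point of $\cZ^\circ$ therefore moves $\re(\rho_H-\ov{w\lambda})$ to either side of $\xi^\perp$, without crossing another flat of codimension one. So $(\lambda,\rho_H)$ satisfies the condition in (b) for the topes of $D'$ and for those of $D''$. Hence $q_{D'}(\lambda)=m(\lambda)=q_{D''}(\lambda)$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section $G$ and $H$ are defined over $\RR$, with groups of real points $G_\RR$ and $H_\RR$. We take for $M$ a maximal compact subgroup of $H_\RR$, contained in a maximal compact subgroup $K$ of $G_\RR$. Translation commutes with duality if $\lambda$ is replaced by $-\lambda$, and the fences are stable under $(\lambda,\gamma)\mapsto(-\lambda,-\gamma)$. So we may apply our results to dual modules without changing the arrangement.

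\subsection*{Smooth representations and Harish-Chandra modules}

The subgroup $H_\RR$ is {\em real spherical} if it has an open orbit on the real flag variety of $G_\RR$. The subgroup $H$ is {\em spherical} if it has an open orbit on the flag variety of $G$. We use two results of Kobayashi and Oshima \cite[Theorems A and B]{KO}. In the real spherical case, $\dim\Hom_{H_\RR}(\pi,F)$ is finite for irreducible Casselman--Wallach representations $\pi$ and finite-dimensional $F$. In the spherical case, it is bounded independently of $\pi$ for fixed $F$.

\begin{corollary}\label{cor:real}
The conclusions of Theorem \ref{thm:main} hold for the following functions.
\begin{itemize}
\item[\rm(a)] $\dim\Hom_{H_\RR}(\pi_\lambda,F_\gamma)$, if $H_\RR$ is real spherical and $\pi$ is a Casselman--Wallach representation of finite length with regular infinitesimal character.
\item[\rm(b)] $\dim\Ext^i_{\h,M}(\pi_\lambda,F_\gamma)$ for each $i$, if $H$ is spherical and $\pi$ is a $(\g,K)$-module of finite length with regular infinitesimal character.
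\end{itemize}
\end{corollary}

\begin{proof}
For (a), let $V$ be the space of $M$-finite vectors in the continuous dual of $\pi$. Since $H_\RR=MH_\RR^0$, we have $\Hom_{H_\RR}(\pi_\lambda,F)=\Hom_{\h,M}(F^*,V_{-\lambda})$. Finiteness follows from \cite{KO}.

For (b), let $V$ be the space of $M$-finite vectors in the algebraic dual of $\pi$. Then $\Ext^i_{\h,M}(\pi_\lambda,F)=\Ext^i_{\h,M}(F^*,V_{-\lambda})$. For spherical $H$, the groups $\Ext^i_{\h,M}(\pi',\CC)$ are finite-dimensional for every $(\g,K)$-module $\pi'$ of finite length \cite{Ki,Li}. Every irreducible $F$ is a summand of some $G$-module $E$, and $\Ext^i_{\h,M}(\pi,E)=\Ext^i_{\h,M}(\pi\otimes E^*,\CC)$. This gives finiteness.
\end{proof}

\subsection*{Symmetry breaking operators}

Let $G'\subseteq G''$ be connected reductive groups over $\RR$, such that $\g'$ contains no non-zero ideal of $\g''$. Take $G=G''\times G'$, and let $H$ be the diagonal copy of $G'$. Then $\lies\cong\g''$ as an $H$-module. So $\Xi$ consists of the primitive normals of the hyperplanes spanned by the weights of $T\subseteq G'$ in $\g''$. Moreover $\delta(\xi)$ is half the sum of the positive eigenvalues of $\xi$ on $\g''/\g'$. It is positive, because $\g'$ acts faithfully on $\g''/\g'$. Thus \eqref{eq:tempered} holds automatically.

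\begin{corollary}\label{cor:sbo}
Suppose that the diagonal $G'_\RR$ is real spherical in $G''_\RR\times G'_\RR$. Let $\pi$ and $\sigma$ be irreducible Casselman--Wallach representations of $G''_\RR$ and $G'_\RR$ with regular infinitesimal characters. Then
$$
(\lambda,\nu)\longmapsto\dim\Hom_{G'_\RR}(\pi_\lambda,\sigma_\nu)
$$
agrees with a quasi-polynomial of period $N$ on each closed chamber of the arrangement
$$
\re\langle w''\lambda-w'\nu,\xi\rangle=0,\qquad w''\in W_{G''},\ w'\in W_{G'},\ \xi\in\Xi .
$$
If the diagonal $G'$ is spherical in $G''\times G'$, the conclusion of Theorem \ref{thm:bounded} holds as well.
\end{corollary}

\begin{proof}
We have $\Hom_{G'_\RR}(\pi_\lambda,\sigma_\nu)=\Hom_{H_\RR}(\pi_\lambda\widehat\otimes\sigma_\nu^\vee,\CC)$. Apply Corollary \ref{cor:central} to the dual of $\pi\widehat\otimes\sigma^\vee$, as in Corollary \ref{cor:real}(a). Translates of an irreducible representation are irreducible or zero \cite[Chapter VII]{KV}. So in the spherical case boundedness follows from \cite{KO}.
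\end{proof}

This includes pairs that are real spherical but not spherical, such as the diagonal $\SO(n,1)$ in $\SO(n,1)\times\SO(n,1)$ for large $n$. The symmetric pairs satisfying the hypothesis are classified in \cite{KM}.

\subsection*{An example}

Let $(G'',G')$ be a real form of $(\GL_{n+1},\GL_n)$. The list $\cA$ consists of the $e_a$ and the $e_a-e_b$ with $a<b\le n$. It is a positive system of type $A_n$. Every basis taken from it generates $Y$, so $N=1$. Up to sign, the elements of $\Xi$ are the vectors $\xi_I$ with entries $1$ on a non-empty set $I\subseteq\{1,\dots,n\}$ and $0$ elsewhere. The hyperplanes of Corollary \ref{cor:sbo} are
$$
\re\sum_{a\in A}\lambda_a=\re\sum_{b\in B}\nu_b,\qquad|A|=|B|\geq1 .
$$
The non-zero weights of $\g''/\g'$ are the $\pm e_a$, so $\delta(\xi_I)=|I|/2$. Hence $\xi_I$ is critical exactly when $|I|=1$. By Theorem \ref{thm:bounded}, the multiplicity is constant as long as $(\lambda,\nu)$ crosses none of the hyperplanes $\re\lambda_a=\re\nu_b$. That is, within the family it depends only on the interlacing pattern, as Kobayashi and Speh found.

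Our argument does not use multiplicity one. It shows that each $\dim\Ext^i$ between the underlying Harish-Chandra modules is polynomial on the chambers above, and that it depends only on the interlacing pattern as soon as it is bounded on the family. Uniform bounds of this kind are studied in \cite{Ki}.

\section{Localization at Weyl denominators}\label{sec:localization}

We now solve the equations (W) and (C). Throughout, $C$ is a coset of $Y$ in $\liet^*$. For a flat $r$ put $\cZ_r=\sum_{a\in\cA\cap r}[-\frac a2,\frac a2]$.

We begin with functions of $\gamma$ alone. Suppose that $C\subseteq Y_\RR$. Let $DM(C)$ be the space of functions on $C$ killed by $\nabla_r$ for all flats $r$ of codimension one. Call {\em walls} the translates of these flats through the points of $C+\frac12\sum_{a\in\cA}a$. If $C$ meets a facet of $u+\cZ$ parallel to $r$, then $u$ lies on a wall parallel to $r$.

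By the theorem of Dahmen and Micchelli \cite{DM} (see also \cite[Chapter 13]{DP}), the elements of $DM(C)$ are quasi-polynomials of period $N$. Moreover, if $u$ lies on no wall, then every function on $(u+\cZ)\cap C$ extends uniquely to an element of $DM(C)$. The following lemma is a variant of the localization theorem of \cite{DPV}. We include the proof because our cosets are arbitrary.

\begin{lemma}\label{lem:tope}
Let $\phi$ be a function on a coset $C\subseteq\liet^*$ such that $\nabla_r\phi$ is supported in $r_\CC$ for every flat $r$ of codimension one. For each tope $\tau$ there is a quasi-polynomial that agrees with $\phi$ at all $\gamma\in C$ with $\re\gamma\in\tau+\cZ^\circ$.
\end{lemma}

\begin{proof}
The imaginary part is constant on $C$, so we may replace $C$ by $\re C$. For $u\in\tau$ on no wall, let $q_u\in DM(C)$ agree with $\phi$ on $(u+\cZ)\cap C$. These sets cover $(\tau+\cZ^\circ)\cap C$, so it suffices to show that $q_u$ is independent of $u$.

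Since $\tau$ is open and convex, we need only compare points $u,u'$ close to a point $u_0\in\tau$ that lies on exactly one wall $u_0+r$, with $u$ and $u'$ on opposite sides. Change signs in $\cA$ so that all $a\notin r$ point to the side of $u'$, and let $\rho_r$ be half their sum. Put $\psi=\phi-q_u$. As $u_0\notin r$, the function $\nabla_r\psi$ vanishes on $u_0+r$.

Let $p\in C$ lie in $u'+\cZ$ but not in $u+\cZ$. Then $p$ lies in the facet $u_0+\rho_r+\cZ_r$ of $u_0+\cZ$. The equation $(\nabla_r\psi)(p-\rho_r)=0$ involves $p$ once. The other points that it involves lie in $(u_0+\cZ)\cap C$, outside this facet. They lie on no facet that is not parallel to $r$, because $u_0$ lies on only one wall. Hence they belong to $u+\cZ$, where $\psi$ vanishes. Therefore $\psi(p)=0$, and $q_u=q_{u'}$.
\end{proof}

We turn to functions on $\cS\times C$. For a flat $r$ and $w\in W$ put
$$
A_w=\{(\lambda,\gamma):\gamma-\ov{w\lambda}\in r_\CC\}.
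$$
Let $\mathcal W\subseteq W$ be a set of representatives for the distinct linear maps $\lambda\mapsto\ov{w\lambda}\bmod r_\CC$. We consider the equations
\begin{equation}\label{eq:cocircuit}
\prod_{a\in\cA\cap r,\ a\notin r'}\nabla_a\ f=0\qquad\text{for all flats }r'\subsetneq r .
\end{equation}

\begin{lemma}\label{lem:separate}
Let $n:\cS\times C\to\CC$ satisfy {\rm(C)} and \eqref{eq:cocircuit}, and be supported in $\bigcup_wA_w$. Then $n=\sum_{w\in\mathcal W}n_w$, where each $n_w$ satisfies {\rm(C)} and is a finite sum
$$
n_w(\lambda,\gamma)=\sum_jb_j(\lambda)\,\phi_j(\gamma-\ov{w\lambda}).
$$
Here the $b_j$ are quasi-polynomials, and the $\phi_j$ are supported in $r_\CC$ and satisfy \eqref{eq:cocircuit}.
\end{lemma}

\begin{proof}
The ring $R=\CC[X\times Y]$, with monomials $e^{(\mu,\eta)}$, acts on functions by translation. Once a base point $(\lambda_0,\gamma_0)$ is chosen, a function $f$ is the same as the linear form $g\mapsto(gf)(\lambda_0,\gamma_0)$ on $R$. The equations (C) and \eqref{eq:cocircuit} say that this form vanishes on an ideal $I$, which is independent of the base point. The ideal $I$ is generated by the elements
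$$
\sum_\mu\big(e^{(\mu,0)}-e^{(0,-\ov\mu)}\big)\qquad\text{and}\qquad\prod_{a\in\cA\cap r,\ a\notin r'}\big(e^{(0,a)}-1\big).
$$
Fix finitely many generators $g$ of $I$. Since $\CC[X]$ is finite over $\CC[X]^W$, there is a finite set $\Omega_0\subseteq X$ with $R=I+R_0$, where $R_0=\bigoplus_{\mu\in\Omega_0}e^{(\mu,0)}\CC[Y]$.

For $w\in\mathcal W$, grade $R$ by $\deg e^{(\mu,\eta)}=\eta-\ov{w\mu}\in Y/(Y\cap r)$. Let $I_w\supseteq I$ be the ideal generated by the homogeneous components $g_d$ of the generators $g$. The $\CC[Y]$-module $I_w\cap R_0$ is finitely generated. So it lies in the $\CC[Y]$-span of finitely many elements $e^{(\mu,0)}g_d$. Let $\Omega\supseteq\Omega_0$ be a finite subset of $X$ that contains the $X$-components of all monomials of the corresponding elements $e^{(\mu,0)}g$, for all $w$.

{\em Separating the supports.} The maps $\lambda\mapsto\ov{w\lambda}\bmod r_\CC$ are distinct for $w\in\mathcal W$. We can therefore choose $\lambda_0$ so that the sets $A_w$ are far apart over $\lambda_0+\Omega$. Precisely, we arrange that they are disjoint there, and that for each chosen $e^{(\mu,0)}g$ and each $\eta\in Y$, the points involved in $e^{(\mu,\eta)}g$ meet at most one $A_w$. This excludes only finitely many proper affine subspaces of values of $\lambda_0$.

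Let $n_w'$ be equal to $n$ on $A_w$ and to zero elsewhere. Since $n$ kills $e^{(\mu,\eta)}g$, so does $n'_w$. As a linear form, $n'_w$ is non-zero in at most one degree, so it also kills every $e^{(\mu,\eta)}g_d$. Hence it vanishes on $I_w\cap R_0$. Because $R/I_w=R_0/(I_w\cap R_0)$, there is a unique linear form $n_w$ on $R$ that kills $I_w$ and agrees with $n'_w$ on $R_0$. Both $I_w$ and $R_0$ are graded, so $n_w$ is supported in $A_w$. The form $n-\sum_wn_w$ kills $I$ and $R_0$, and is therefore zero.

{\em Quasi-polynomiality.} The degree zero part of $R$ is $\CC[\Gamma]$, where
$$
\Gamma=\{(\mu,\eta):\eta-\ov{w\mu}\in r\}\cong X\times(Y\cap r).
$$
The grading comes from a free action of the subtorus $S\subseteq T$ annihilated by $Y\cap r$. It acts on ${\rm Spec}\,R=J\times T$ by $s\cdot(x,t)=(x\,w^{-1}(s)^{-1},ts)$. The zero set of $I_w\cap\CC[\Gamma]$ is the set of $S$-orbits in the zero set of $I_w$.

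Let $(x,t)$ be a zero of $I$. The generators of the first kind show that $x$ is $W$-conjugate to $t^{-1}$. Those of the second kind show that the $a\in\cA\cap r$ with $a(t)=1$ span $r$. By the definition of $N$, this gives $t^N\in S$. Since $S$ is divisible, the orbit of $(x,t)$ contains a point $(x_0,t_0)$ with $t_0^N=1$. If the whole orbit consists of zeros of $I$, then also $x_0^N=1$.

So all zeros of $I_w\cap\CC[\Gamma]$ are $N$-torsion points. By the Nullstellensatz this ideal contains a power of $e^{Np}-1$ for each $p\in\Gamma$. Hence $n_w$ is a quasi-polynomial on $A_w\cap(\cS\times C)$, which is empty or a coset of $\Gamma$. In the coordinates $\lambda$ and $\gamma-\ov{w\lambda}$ it is thus a finite sum $\sum_jb_j\phi_j$, with linearly independent quasi-polynomials $b_j$ and with $\phi_j$ supported in $r_\CC$. As $n_w$ satisfies \eqref{eq:cocircuit}, so does each $\phi_j$.
\end{proof}

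\begin{theorem}\label{thm:structure}
Let $f:\cS\times C\to\CC$ satisfy {\rm(W)} and {\rm(C)}. Then $f$ is a finite sum of functions
$$
b(\lambda)\,\phi(\gamma-\ov{w\lambda}),
$$
where $w\in W$, $b$ is a quasi-polynomial on $\cS$, and $\phi$ is a function on $C-\ov{w\Lambda}$ such that $\nabla_r\phi$ is supported in $r_\CC$ for every flat $r$.
\end{theorem}

\begin{proof}
List the flats in order of non-decreasing dimension. Suppose that $\nabla_{r'}f=0$ for all flats $r'$ preceding $r$. We will subtract functions of the required form so that (W) and (C) are preserved and this vanishing holds for $r$ as well. For the last flat $Y_\RR$ the operator $\nabla_r$ is the identity, so this proves the theorem.

The function $n=\nabla_rf$ satisfies (C), and it is supported in $\bigcup_wA_w$ by (W). It satisfies \eqref{eq:cocircuit}, because proper subflats of $r$ precede $r$. Write $n=\sum_wn_w$ and $n_w=\sum_jb_j\phi_j$ as in Lemma \ref{lem:separate}.

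We now divide by the Weyl denominator. Choose $\xi$ with $r(\xi)=r$. For $a\in\cA$ with $a\notin r$, let $\epsilon_a$ be the sign of $\langle a,\xi\rangle$, and put
$$
(\Sigma_a\phi)(\gamma)=\epsilon_a\sum_{k\ge0}\phi\big(\gamma-\epsilon_a(k+\tfrac12)a\big),\qquad
\Sigma_r=\prod_{a\in\cA,\ a\notin r}\Sigma_a .
$$
These sums are finite at each point if $\re\langle\gamma,\xi\rangle$ is bounded below on the support of $\phi$. On such functions $\Sigma_a$ commutes with translations and is inverse to $\nabla_a$. So for every flat $r'$,
$$
\nabla_{r'}\Sigma_r\phi_j=\prod_{a\in r',\ a\notin r}\Sigma_a\ \prod_{a\in r,\ a\notin r'}\nabla_a\ \phi_j ,
$$
where the products run over $\cA$. If $r\not\subseteq r'$, this vanishes by \eqref{eq:cocircuit}, applied to the flat spanned by $\cA\cap r\cap r'$. If $r\subseteq r'$, it is supported in $r'_\CC$.

Hence the function
$$
f_r=\sum_w\Sigma_rn_w=\sum_{w,j}b_j(\lambda)\,(\Sigma_r\phi_j)(\gamma-\ov{w\lambda})
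$$
has the required form and satisfies (W). It satisfies (C) because each $n_w$ does. Finally $\nabla_rf_r=n$, and $\nabla_{r'}f_r=0$ for every $r'$ preceding $r$, since such a flat does not contain $r$. We may therefore replace $f$ by $f-f_r$.
\end{proof}

\end{document}
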